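\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Tf}{T_{\mathrm{fl}}}
\newcommand{\cN}{\mathcal{N}}

\title{Tight bounds on the spread of information among mobile agents on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents are placed on a finite graph according to a Poisson point process of density $\lambda$ and perform independent random walks. An agent learns a piece of information when it shares a vertex with an agent that knows it. Gracar and Stauffer proved that on the torus the flooding time, by which all agents are informed, has the order of the diameter. We show that the geometry of the torus is not needed. On a graph of bounded degree with $N$ vertices and diameter $D$, the flooding time is $\Omega(D)$ and $O(D+\log^2N)$ with high probability, provided that the exponential growth rate of balls is below a positive threshold depending on $\lambda$. This covers every density on graphs of subexponential growth. When $\lambda$ exceeds a constant, no condition on the growth is needed. Examples show that neither the term $\log^2N$ nor, at low density, the growth condition can be removed.
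\end{abstract}

\section{Introduction}

We study how fast a piece of information spreads among mobile agents, which we call \emph{particles}, on a finite connected graph with $N$ vertices and diameter $D$. The particles start from a Poisson point process and perform independent continuous-time random walks, in such a way that their configuration is stationary. One further particle, placed at a vertex $o$, holds the information at time $0$. A particle becomes informed, and remains so, as soon as it shares a vertex with an informed particle. The \emph{flooding time} $\Tf$ is the first time at which no uninformed particle is left.

Since particles are conserved, the system forgets its past slowly. For instance, a stretch of $r$ vertices of a path stays empty for a time $r^2$ with probability $e^{-O(r)}$. This rules out a direct comparison with independent percolation.

The problem has mostly been studied on grids and tori. Clementi, Monti, Pasquale and Silvestri~\cite{CMPS} obtained tight bounds when information can be transmitted over a large distance. For transmission at bounded distance, the flooding time was determined up to polylogarithmic factors in~\cite{PPPU,Lam}. On $\mathbb{Z}^d$, Kesten and Sidoravicius proved that information spreads at linear speed~\cite{KS05} and has a limiting shape~\cite{KS08}. The work closest to ours is that of Gracar and Stauffer~\cite{GS18}. They showed that on the torus of side length $n$ and dimension at least $2$, with i.i.d.\ uniformly elliptic conductances, the flooding time is $\Theta(n)$ with probability $1-n^{-\omega(1)}$. Their proof uses the Lipschitz surface of~\cite{GS19a}. That construction has since been extended to dimension one, with nearly optimal tail bounds, by Gracar~\cite{Gra26}. It has also been adapted to Sierpi\'nski graphs by Drewitz, Gallo and Gracar~\cite{DGG}.

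These constructions tessellate the graph into cells in which the particles mix quickly, a property derived from a parabolic Harnack inequality~\cite{GS19b}. A general graph has no such cells, because it may have bottlenecks at all scales. Its balls may also be too large for a union bound: an error probability $e^{-c\sqrt t}$ cannot be summed over the $e^{ct}$ vertices that are accessible in time $t$. Finally, where the graph looks like a tree, the walks themselves drift away from any given target. This is known to change the behavior of related models at low density, such as the frog model on trees~\cite{HJJ} and the social network model on nonamenable graphs~\cite{HMQS}. On general finite graphs, Benjamini and Hermon~\cite{BH} bound the time until all particles are linked by sequences of meetings. Those meetings need not be in chronological order, so they need not carry information.

\subsection{Our results}

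Let $G=(V,E)$ be a finite connected graph with symmetric conductances $\mu_{x,y}$. We assume throughout that, for some constants $\Delta$ and $C_M$,
\begin{equation}\label{eq:ell}
\text{all degrees are at most $\Delta$, and $\mu_{x,y}\in[C_M^{-1},C_M]$ for all $(x,y)\in E$.}
\end{equation}
Put $\mu_x=\sum_{y\sim x}\mu_{x,y}$. Initially the numbers of particles at the vertices are independent Poisson variables of means $\lambda\mu_x$, and we call $\lambda$ the \emph{density}. A particle jumps from $x$ to $y\sim x$ at rate $\mu_{x,y}/\mu_x$. We write $d(x,y)$ for the graph distance and $B(x,r)$ for the ball of radius $r$. The only geometric condition that we consider is
\begin{equation}\label{eq:growth}
|B(x,r)|\le Ke^{\gamma r}\qquad\text{for all $x\in V$ and $r\ge0$.}
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\Delta$ and $C_M$. There exist $\lambda_*<\infty$ and, for every $\lambda>0$, a number $\gamma(\lambda)>0$ with the following property. Suppose that $G$ satisfies \eqref{eq:ell} and that either
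\begin{itemize}
\item[(i)] $G$ satisfies \eqref{eq:growth} with $\gamma=\gamma(\lambda)$ and some $K$, or
\item[(ii)] $\lambda\ge\lambda_*$.
\end{itemize}
Then there are $c,C>0$, depending only on $\Delta$, $C_M$, $\lambda$ and, in case (i), on $K$, such that
\[
\PP[\Tf\le cD]\le Ce^{-cD}
\qquad\text{and}\qquad
\PP[\Tf>t]\le CNe^{-c\sqrt t}\quad\text{for } CD\le t\le N^2 .
\]
In particular, the flooding time is $\Omega(D)$ and $O(D+\log^2N)$ with probability $1-e^{-\Omega(\sqrt D+\log N)}$, and so it is $\Theta(D)$ whenever $D=\Omega(\log^2N)$.
\end{theorem}

Since $\gamma(\lambda)$ does not depend on $K$, case (i) applies at \emph{every} density to any family of graphs whose balls have size $e^{o(r)}$ uniformly. For tori it gives the theorem of~\cite{GS18} in all dimensions, for every deterministic choice of uniformly elliptic conductances, and with probability $1-e^{-\Omega(\sqrt n)}$. Case (ii) applies to \emph{every} graph of bounded degree. The next result shows that the two restrictions left in Theorem~\ref{thm:main} are needed.

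\begin{theorem}\label{thm:sharp}
For every $\gamma>0$ there are a constant $K$ and two sequences of trees with $N\to\infty$, degrees at most $4$ and unit conductances, which satisfy \eqref{eq:growth} and have the following properties.
\begin{itemize}
\item[(a)] In the first, $D=\Theta(\log N)$. For every $\lambda>0$, $\Tf=\Omega(\log^2N)$ with probability tending to $1$.
\item[(b)] In the second, $D=\Theta(\log^2N)$. For every small enough $\lambda>0$, $\Tf=\Omega(D^{3/2}/\log D)$ with probability tending to $1$.
\end{itemize}
\end{theorem}

By (a), the term $\log^2N$ and the exponent $\sqrt t$ cannot be improved. By (b), no fixed exponential growth rate is small enough for all densities.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:frame} we show that, on any graph satisfying \eqref{eq:ell}, information travels at linear speed as soon as it crosses each single edge reliably enough. The main tool is a decoupling inequality whose error does not depend on the spatial extent of the events. In Section~\ref{sec:edge} we prove the single-edge estimate under \eqref{eq:growth}. Section~\ref{sec:flood} deduces both theorems, and the appendix contains three estimates for a single random walk.

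\section{Route framework}\label{sec:frame}

Let $\bP_x$ be the law of a random walk $X$ started at $x$, and let $\bP_\mu=\sum_x\mu_x\bP_x$. A \emph{cloud} of density $\lambda$ is a Poisson process of trajectories with intensity $\lambda\bP_\mu$, and $\PP_\lambda$ is its law. We use Mecke's formula~\cite[Theorem 4.4]{LP}: the expectation of a sum over $k$-tuples of distinct particles is obtained by adding $k$ trajectories to the cloud and integrating each of them against $\lambda\bP_\mu$.

Except in Section~\ref{sec:flood}, the constants $c,C$ depend only on $\Delta$ and $C_M$. We put $\bar\mu=\Delta C_M$. The heat kernel $p_t(x,y)=\bP_x[X_t=y]/\mu_y$ is symmetric, and $p_t(x,x)$ decreases in $t$. By Lemma~\ref{lem:nash},
\begin{equation}\label{eq:nash}
p_t(x,y)\le C\,(1+\min\{t,N^2\})^{-1/2}.
\end{equation}

\subsection{Decoupling in time}

An event is \emph{decreasing} if it is preserved when particles are deleted. Decoupling such events at the price of a slightly larger density is a standard device; see for example~\cite[Theorem C.1]{HHSST}. The version below has no volume factor and needs no local mixing. Its proof combines the sampling scheme behind the soft local times of Popov and Teixeira~\cite{PT} with a differential inequality of Grimmett and Piza~\cite{GP}.

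\begin{theorem}\label{thm:dec}
Let $s\ge0$, $1\le t\le N^2$, $\lambda>0$ and $\delta\in(0,1]$. Let $B_1,B_2$ be decreasing events, where $B_1$ depends only on the trajectories up to time $s$, and $B_2$ only on the trajectories from time $s+t$ on. Then
\[
\PP_{(1+\delta)\lambda}[B_1\cap B_2]\le 2\,\PP_\lambda[B_1]\,\PP_\lambda[B_2]+2\exp\{-c\lambda\delta^2\sqrt t\}.
\]
\end{theorem}

\begin{proof}
Put $\epsilon=\delta\lambda/2$, $p=\max_{x,y}p_t(x,y)$ and $k=\lfloor\epsilon/(2p)\rfloor$. For a configuration $\eta$ at time $s$, let $f(\eta)$ be the probability of $B_2$ for particles started from $\eta$. Let $\tilde f(\eta)$ be this probability when an independent cloud of density $\epsilon$ is added. The set $A=\{f\le2\PP_\lambda[B_2]\}$ is increasing, and $\PP_\lambda[A]\ge1/2$ by Markov's inequality. Let $F(\eta)$ be the least number of particles that must be added to $\eta$ to reach $A$, truncated at $k+1$. Let $S=\{F=k+1\}$.

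We first bound $\tilde f$ outside $S$. The positions of the added cloud at time $s+t$ are the projection of a Poisson process on $V\times[0,\epsilon/p]$ with intensity $p\mu\otimes\mathrm{Leb}$. Given $x_1,\dots,x_k$, scan its points in the order of their second coordinate. Accept a point at $z$ with probability $p_t(x_1,z)/p$ until one is accepted, then continue with $x_2$, and so on. Acceptances occur at rate $1$, and their locations are independent and distributed as the positions at time $t$ of walks from $x_1,x_2,\dots$. So the added cloud contains these $k$ positions, unless a Poisson variable of mean $\epsilon/p$ is less than $k$. As $B_2$ is decreasing,
\[
\tilde f(\eta)\le 2\PP_\lambda[B_2]+e^{-\epsilon/(8p)}\qquad\text{for }\eta\notin S.
\]

Next, let $|\eta|$ be the number of particles. The function $|\eta|+F(\eta)$ is increasing and $S$ is decreasing. For $u\ge\lambda$ we have $\EE_uF\le(k+1)/2$, so Harris' inequality gives
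\[
u\frac{d}{du}\PP_u[S]=\mathrm{Cov}_u(\mathbf 1_S,|\eta|)\le-\mathrm{Cov}_u(\mathbf 1_S,F)\le-\frac{k+1}2\,\PP_u[S].
\]
Hence $\PP_{\lambda+\epsilon}[S]\le(1+\delta/2)^{-(k+1)/2}\le e^{-\lambda\delta^2/(32p)}$.

Now split the cloud into independent clouds of densities $\lambda+\epsilon$ and $\epsilon$. If $B_1$ holds, then it holds for the first cloud alone. Conditioning on that cloud up to time $s$, we bound the probability of $B_1\cap B_2$ by
$\PP_{\lambda+\epsilon}[B_1]\,(2\PP_\lambda[B_2]+e^{-\epsilon/(8p)})+\PP_{\lambda+\epsilon}[S]$. The result follows from \eqref{eq:nash}.
\end{proof}

\subsection{Routes}

An \emph{open path} follows the trajectory of one particle at a time. It may change particle finitely often, at moments when the two particles share a vertex. Information travels along open paths. The law of the cloud is invariant under time reversal. Almost surely no two particles jump simultaneously, so reversed open paths are open in the reversed cloud.

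\begin{definition}
For $d(x,y)\le1$, consider a cloud of density $\lambda$ with one extra particle started at $x$. Let $h_\lambda(s)$ be the maximum, over such $x,y$, of the probability that no open path joins $(x,0)$ to $\{y\}\times\{1,\dots,s\}$.
\end{definition}

\begin{definition}
Fix an integer $L$. A \emph{route} of length $n$ is a sequence $x_0,\dots,x_n$ with $d(x_{i-1},x_i)\le1$. It \emph{can be run from time $s_0$ within time $t$} if there are integers $s_1,\dots,s_n\le s_0+t$ with $s_i\ge s_{i-1}+L$, and an open path through all the \emph{checkpoints} $(x_i,s_i)$, $0\le i\le n$. Let $q(\lambda,n,t)$ be the largest probability that a route of length $n$ cannot be run from time $0$ within time $t$, in a cloud of density $\lambda$ with one extra particle started at $x_0$.
\end{definition}

\begin{theorem}\label{thm:route}
There is $s_*=s_*(\Delta,C_M)$ such that the following holds. Suppose that
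\begin{equation}\label{eq:crit}
h_\lambda(s)\le s^{-400}\quad\text{for some integer } s\ge\max\{s_*,\lambda,1/\lambda\},
\end{equation}
and let $L=40s$. Then there is $r_0=r_0(L)$ such that for every $r\in[r_0,N^2]$ some integer $n\in[r/2,r]$ satisfies
\[
q(2\lambda,n,1.1Ln)\le\exp\{-L^{-31}\sqrt n\}.
\]
\end{theorem}

\begin{proof}
All inequalities below hold once $s_*$ is large enough. We use the following recursion, which we prove afterwards.

\begin{claim}\label{cl:rec}
Let $\lambda'\in[\lambda,2\lambda]$. Let $M,n,t$ be integers with $M\ge L^6$, $M^{10}\le n\le N^2$ and $Ln\le t\le2Ln$, and put $m=\lceil M^{2/3}\rceil$. Then
\[
q\big(\lambda'(1+1/M)^m,\,Mn,\,(M+22Lm)t\big)\le n^{2m}\Big(q(\lambda',n,t)^m+\exp\{-M^{-9/4}\sqrt n\}\Big).
\]
\end{claim}

We begin at the scale $n_0=L^{61}$, $t_0=1.05Ln_0$. Given a route of length $n_0$, consider the following event: whenever some $x_i$ is occupied at an integer time $u\le t_0$, there are open paths from $(x_i,u)$ to each of $x_i$ and $x_{i+1}$ that end at an integer time in $[u+1,u+s]$. On this event we can return repeatedly to $x_i$ until a time $L$ has elapsed, and then pass to $x_{i+1}$. This takes time at most $L+2s=1.05L$. By Mecke's formula and a union bound,
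\[
q(\lambda,n_0,t_0)\le2(n_0+1)(t_0+1)(1+\lambda\bar\mu)\,h_\lambda(s)\le n_0^{-4}.
\]

To obtain the exact exponent $\sqrt n$, we keep the ratios between scales bounded near both the first and the last scale. Given $J$, put $\bar M_k=L^62^{\min\{k,J-k\}}$. Choose $M_k\in\{\bar M_k,2\bar M_k\}$ for $0\le k<J$, and let $M_J=L^6$. With $m_k=\lceil M_k^{2/3}\rceil$ and $\lambda_0=\lambda$, define
\[
n_{k+1}=M_kn_k,\qquad t_{k+1}=(M_k+22Lm_k)t_k,\qquad\lambda_{k+1}=\lambda_k(1+1/M_k)^{m_k}.
\]
Raising $J$ by one multiplies $\prod_{k<J}\bar M_k$ by $L^62^{\lceil J/2\rceil}$, which is at most $2^J$ for large $J$. So for $r\ge r_0$ we can arrange that $n_J\in[r/2,r]$. Since $\sum_km_k/M_k\le CL^{-2}$, we have $\lambda_k\le2\lambda$ and $Ln_k\le t_k\le1.1Ln_k$. Since $M_{k+1}/M_k\in[1/4,4]$, we have $n_k\ge M_k^{10}$ by induction.

Let $F_k=b\sqrt{n_k}\,M_k^{-3}$, where $b\in[L^{-13},1]$ is determined by $F_0=4\log n_0$. Then $\sqrt{M_k}/64\le F_{k+1}/F_k\le64\sqrt{M_k}$, and so $F_k\ge4\log n_k$ for all $k$. We show by induction that $q(\lambda_k,n_k,t_k)\le e^{-F_k}$. If this holds for $k$, then the two terms given by Claim~\ref{cl:rec} are each at most $e^{-2F_{k+1}}$, because
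\begin{align*}
m_k(F_k-2\log n_k)&\ge M_k^{2/3}F_k/2\ge2F_{k+1},\\
M_k^{-9/4}\sqrt{n_k}-2m_k\log n_k&\ge128M_k^{-5/2}\sqrt{n_k}\ge2F_{k+1}.
\end{align*}
Thus it holds for $k+1$. Finally, $F_J\ge L^{-31}\sqrt{n_J}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:rec}]
Cut a route of length $Mn$ into $M$ \emph{legs} of length $n$ and put them in a list. We work through the list, starting at time $0$. If the first leg can be run from the current time $u$ within time $t$, we delete it and advance to its earliest completion time. Otherwise we record a \emph{failure}. We then pick a particle that is at the start of the leg at time $u$, and follow it until time $u+2t$. We abort if this is the $m$th failure, or if the particle makes more than $10t$ jumps. If not, we retrace its jumps and repeat vertices as needed, to get a route of length $20Ln\ge10t$ back to the start of the leg. We cut this route into $20L$ legs and put them at the front of the list.

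Unless we abort, the original route is run within time $(M+20Lm+2m)t\le2Mt$. So it suffices to bound the probability of aborting at the $j$th failure, for each $j\le m$.

Let $u_1,\dots,u_j$ be the failure times, so that $u_{i+1}\ge u_i+2t$, and let $\xi_1,\dots,\xi_j$ be the particles picked. We sum over the values of the $u_i$ and over the numbers of legs deleted between failures. For each $i$ we also sum over whether $\xi_i$ is the extra particle, a specified earlier $\xi_l$, or a new particle. These data and the trajectories of the $\xi_l$ on $[u_l,u_l+2t]$, $l<i$, determine the leg that fails at time $u_i$. By Mecke's formula we may replace each new $\xi_i$ by an additional walk, started at time $u_i$ at the start of that leg, at the cost of a factor at most $3\lambda\bar\mu$. The total factor for each failure is at most
\[
(2Mt+1)(2M+1)(m+3\lambda\bar\mu)\le n^{3/2}.
\]

After this replacement, $\xi_j$ makes more than $10t$ jumps with probability at most $e^{-t}$. It remains to bound the probability of $m$ failures. Let $B_i$ be the event that the $i$th failed leg cannot be run from time $u_i$ within time $t$ using only $\xi_i$ and the cloud. Condition on $\xi=(\xi_1,\dots,\xi_m)$. The $B_i$ are then decreasing events of the cloud, and their time intervals are at least $n$ apart. Let $a_i$ be the conditional probability of $B_1\cap\dots\cap B_i$ at density $\lambda'(1+1/M)^i$. Since $c\lambda\ge c/L\ge M^{-1/4}$, Theorem~\ref{thm:dec} and the trivial bound $a_i\le a_{i-1}$ give
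\[
a_i\le a_{i-1}\min\{1,2\PP_{\lambda'}[B_i\mid\xi]\}+2e^{-M^{-9/4}\sqrt n}.
\]
Hence $a_m\le2^m\prod_i\PP_{\lambda'}[B_i\mid\xi]+2me^{-M^{-9/4}\sqrt n}$.

We integrate over $\xi$ on the event that each $\xi_i$ is at the start of its leg at time $u_i$. Given the walks up to time $u_i$, the earlier factors of the product are determined, and the $i$th factor has mean at most $q(\lambda',n,t)$. So the product contributes at most $q(\lambda',n,t)^m$. Multiplying by $n^{3j/2}$ and summing over $j\le m$ proves the claim.
\end{proof}

\section{Spread of information across one edge}\label{sec:edge}

At high density, condition \eqref{eq:crit} is immediate. At low density the extra particle is usually far from $y$ by the time it meets another particle, and the information has to be brought back.

\begin{theorem}\label{thm:edge}
For every $\lambda>0$ there is $\gamma=\gamma(\lambda,\Delta,C_M)>0$ such that, if \eqref{eq:growth} holds, then
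\[
h_\lambda(2n^4)\le C'e^{-c'\sqrt n}\qquad\text{for all integers }1\le n\le N,
\]
where $c',C'>0$ depend only on $\lambda,\Delta,C_M$ and $K$.
\end{theorem}

As in~\cite{KS05}, we follow a token that is handed from particle to particle. Our aim is to give it the bias of a walk whose stationary measure decays exponentially in the distance to $y$. Such a walk is positive recurrent when the decay beats the volume growth (compare~\cite{Lyons}). The obstacle is that looking for new carriers uses up the unexamined particles, and these are replaced slowly wherever the walk tends to return. In such places, however, the token can wait: it can ride a particle that comes back to the same vertex much later. Waiting does not alter the sequence of positions that we record.

Throughout this section, $1\le n\le N$ and $H=n^2$. The parameter $a>0$ is taken small enough in terms of $\lambda$, $\Delta$ and $C_M$ only. The constants $c,C$ do not depend on $a$.

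\subsection{Rests}

Let $g_\beta(z)=\int_0^\infty e^{-\beta t}\bP_z[X_t=z]\,dt$ and $g=g_{1/H}$. Then $g\ge1/2$, and \eqref{eq:nash} gives $g_\beta\le C\beta^{-1/2}$ for $\beta\ge1/H$. Moreover, $g(z)/\mu_z$ is the effective resistance from $z$ to an added vertex that is joined to each $x$ by a conductance $\mu_x/H$. The triangle inequality for resistances gives
\begin{equation}\label{eq:glip}
g(x)\le C\big(g(z)+d(x,z)\big).
\end{equation}

For a walk started at $z$, let $S$ be the stopping time at which its total time spent at $z$ reaches $g(z)$. Then $X_S=z$. The inverse local time at $z$ is a subordinator with Laplace exponent $1/g_\beta(z)$, so $\bE_ze^{-\beta S}=\exp\{-g(z)/g_\beta(z)\}$. Thus $e^{1-S/H}$ is a probability density for the path up to time $S$. Under the resulting law $\tilde\bP_z$,
\[
\tilde\bE_ze^{-\beta S}=\exp\{1-g(z)/g_{\beta+1/H}(z)\}.
\]
Markov's inequality with $\beta=1/(c_0g(z)^2)$ gives $\tilde\bP_z[S<c_0g(z)^2]\le\exp\{2-c/\sqrt{c_0}\}$. We fix $c_0$ so that this is at most $1/2$.

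\begin{definition}
A \emph{rest} at $z$ is a path up to time $S$ with law $\tilde\bP_z[\,\cdot\mid S\ge c_0g(z)^2]$. Its duration is denoted by $R_z$, and we put
\[
\psi_z(\beta)=\EE[1-e^{-\beta R_z}],\qquad w_z(\beta)=\beta+a\psi_z(\beta).
\]
\end{definition}

A rest has density at most $2e^{1-S/H}$ with respect to the walk. The conditioning makes $S$ stochastically larger, so
\begin{equation}\label{eq:psi}
\psi_z(\beta)\ge1-e^{-c_0\beta g(z)^2}\qquad\text{and}\qquad\psi_z(\beta)\ge\frac{g(z)-g_{\beta+1/H}(z)}{2g(z)}.
\end{equation}
The next lemma says that the heat kernel from $z$ can be large only if rests at $z$ are long. Put
\[
\Gamma(t,r)=(1+t)^{-1/2}\exp\Big\{-\frac{r^2}{20(1+t+r)}\Big\}.
\]

\begin{lemma}\label{lem:rest}
Let $0\le t\le H$ and $\beta\ge\sqrt{a/(2+t)}$. Let $z,x\in V$, and put $\rho=1+d(z,x)+\sqrt t$. Then $p_t(z,x)\le C\,\Gamma(t,d(z,x))$, and
\begin{align}
a\,p_t(z,x)&\le Cw_z(\beta)\,\Gamma(t,d(z,x))\le Cw_z(\beta)\,\rho^{-1},\label{eq:near}\\
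a\,p_t(z,x)&\le Cw_z(\beta)\,g(x)^{1/2}\rho^{-3/2}.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:nash} and Lemma~\ref{lem:two}. For the others we may take $\beta=\sqrt{a/(2+t)}$, since $w_z$ is increasing. Write $w=w_z(\beta)$ and $\psi=\psi_z(\beta)$. We claim that
\begin{equation}\label{eq:diag}
p_s(z,z)\le C\,\frac{w^2}{a^2\sqrt{1+t}}\Big(\frac{1+t}s\Big)^2\qquad\text{for }0<s\le t.
\end{equation}
If $w\ge a/2$, this follows from \eqref{eq:nash}. Otherwise $\psi<1/2$, and \eqref{eq:psi} gives $g(z)^2\le C\psi/\beta$. Also $\beta(2+t)=a/\beta>2$, so $\beta\ge1/(1+t)$. Using \eqref{eq:psi} again,
\[
2\psi g(z)\ge\int_{s/2}^se^{-v/H}(1-e^{-\beta v})\,\bP_z[X_v=z]\,dv\ge\frac{cs^2}{1+t}\,p_s(z,z).
\]
On the other hand, $a^2\psi g(z)\le C(a\psi)^{3/2}\beta^{1/2}\cdot\sqrt a/\beta\le Cw^2\sqrt{2+t}$. This proves \eqref{eq:diag}.

By \eqref{eq:nash} and the definition of $g$, we have $p_s(x,x)\le C\min\{s^{-1/2},g(x)/s\}$ for $s\le H$. So Lemma~\ref{lem:two} applies with
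\[
A_1=\frac{Cw^2}{a^2\sqrt{1+t}}\qquad\text{and}\qquad A_2=\frac C{\sqrt{1+t}}\min\Big\{1,\frac{g(x)}{\sqrt{1+t}}\Big\}.
\]
Both are at least $(1+t)^{-2}$, because $w\ge\beta$ and $g\ge1/2$. We obtain
\[
a\,p_t(z,x)\le Cw\,\Gamma(t,d(z,x))\min\{1,g(x)^{1/2}(1+t)^{-1/4}\}.
\]
The exponential factor in $\Gamma$ is at most $C\exp\{-c\,d(z,x)/\sqrt{1+t}\}$, which gives \eqref{eq:near} and \eqref{eq:far}.
\end{proof}

\subsection{The token}

A \emph{move} is the path of a walk until its first jump or until time $1$, whichever comes first. A move without a jump is a \emph{stay}. The endpoint of a move has transition matrix $Q(z,z)=e^{-1}$ and $Q(z,z')=(1-e^{-1})\mu_{z,z'}/\mu_z$, which is reversible with respect to $\mu$. A \emph{steering rule} is a function $f\colon V^2\to[1/2,3/2]$ with $\sum_{z'}Q(z,z')f(z,z')=1$ for all $z$. A \emph{ride} from $z$ is a rest at $z$, followed by an independent move whose law is reweighted by $f(z,\cdot)$ evaluated at its endpoint. A ride ends at a stopping time, and has density at most $3e<9$ with respect to the walk.

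The token makes steps $\tau=0,\dots,n-1$. Step $\tau$ begins at the vertex $Z_\tau$ at time $t_\tau$, where $t_0=0$. We call step $\tau$ \emph{active} if its \emph{load}
\[
u_\tau=a\sum_{i<\tau,\ i\text{ active}}p_{t_\tau-t_i}(Z_i,Z_\tau)
\]
is at most $\lambda/36$. An active step is, with probability $a$, a ride with a deterministic steering rule $f_\tau$, and otherwise it is a move. An inactive step is always a move.

Fix the target $y$. Put
\[
\gamma=a^2/2,\qquad K'=K/(1-e^{-\gamma}),\qquad\kappa=a^2/K',\qquad b_\tau=e^{-\kappa\sqrt\tau},
\]
and let $\phi$ be the probability measure on $V$ proportional to $\mu_xe^{-a^2d(x,y)}$. We state two claims, deduce Theorem~\ref{thm:edge} from them, and then prove them.

\begin{claim}\label{cl:real}
For any steering rules, the token can be coupled with a cloud of density $\lambda$ and an extra particle started at $Z_0$, so that it follows an open path.
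\end{claim}

\begin{claim}\label{cl:act}
Let $\tau<n$. Let $A_0\supset\dots\supset A_\tau$ be events, where $A_i$ is determined by $Z_0$, the steps before step $i$, and independent randomness. Suppose that $\PP[A_i,\,Z_i=z]=b_i\phi(z)$ for all $i\le\tau$ and $z\in V$. Then, whatever the steering rules are,
\[
\PP[A_\tau,\ Z_\tau=x,\ \text{step $\tau$ is inactive}]\le\tfrac12b_\tau\phi(x)\qquad\text{for all }x\in V.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $Z_0$ have law $\phi$. When step $\tau$ ends with a stay at $y$, we \emph{mark} the token with some probability $\pi_\tau$. Let $A_\tau$ be the event that it is unmarked when step $\tau$ begins. We choose $f_\tau$ and $\pi_\tau$ inductively so that
\begin{equation}\label{eq:marg}
\PP[A_\tau,\,Z_\tau=x]=b_\tau\phi(x)\qquad\text{for all }x.
\end{equation}
So we prescribe only the one-time marginals, in the spirit of Gy\"ongy~\cite{Gyongy}.

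Suppose that \eqref{eq:marg} holds up to $\tau$. By Claim~\ref{cl:act}, the probability $\alpha(x)$ that $A_\tau$ holds, $Z_\tau=x$ and step $\tau$ is active is at least $b_\tau\phi(x)/2$. The flow of probability from $x$ to $x'$ is
\[
\PP[A_\tau,\,Z_\tau=x,\,Z_{\tau+1}=x']=Q(x,x')\big[b_\tau\phi(x)+a\,\alpha(x)(f_\tau(x,x')-1)\big].
\]
Take a shortest-path tree rooted at $y$, and let $V_x$ consist of $x$ and its descendants. By \eqref{eq:growth}, $\phi(V_x)\le CK'\phi(x)$. In particular $\phi(y)\ge c/K'$. We want the net flow from each $x\ne y$ to its parent to be $(b_\tau-b_{\tau+1})\phi(V_x)$, and the net flow across every other edge to vanish.

Since $b_\tau-b_{\tau+1}\le\kappa b_\tau$, the desired net flow across an edge at $x$ has size at most $Ca^2b_\tau\phi(x)$. By reversibility, the same bound holds for the net flow produced by $f_\tau\equiv1$. We can therefore make up the difference on each edge by raising $f_\tau$ in one direction by at most $Ca$. We lower $f_\tau(x,x)$ by at most $Ca$ to keep the normalization. For small $a$ this is a steering rule.

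After the step, the unmarked mass at each $x\ne y$ is $b_{\tau+1}\phi(x)$. Before marking, the mass at $y$ exceeds $b_{\tau+1}\phi(y)$ by $b_\tau-b_{\tau+1}$. The mass that has stayed at $y$ is at least $b_\tau\phi(y)/(2e)\ge\kappa b_\tau$, so a suitable $\pi_\tau$ removes exactly the excess. This proves \eqref{eq:marg} for $\tau+1$.

If $d(x,y)\le1$, then $\PP[A_n\mid Z_0=x]\le b_n/\phi(x)\le CK'b_n$. A marked token has been at $y$ at a positive integer time. Each rest lasts longer than $n^3$ with probability at most $2e^{1-n}$, and if none does, then $t_n\le2n^4$. By Claim~\ref{cl:real}, $h_\lambda(2n^4)\le CK'e^{-\kappa\sqrt n}+2ne^{1-n}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:real}]
The extra particle is the first carrier. We keep a pool of unexamined particles, which is initially the whole cloud. At each active step we select, by independent thinning, a Poisson number with mean $18a$ of the pool particles at $(Z_\tau,t_\tau)$, and remove them from the pool. The token depends only on the extra particle, the removed particles and independent coins. So, by induction, given the history before step $\tau$ the pool is a Poisson process. Its mean number of particles at $(x,t)$, for $t\ge t_\tau$, is
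\[
\mu_x\Big(\lambda-18a\sum_{i<\tau,\ i\text{ active}}p_{t-t_i}(Z_i,x)\Big).
\]
At an active step this is at least $\lambda\mu_{Z_\tau}/2\ge18a$ at $(Z_\tau,t_\tau)$, so the selection is possible.

With probability $1-e^{-18a}\ge9a$ some particle is selected. We then reveal the path of one of them up to the time $S$ and for one further move. We accept it with probability $a/(1-e^{-18a})$ times the density of a ride. Thus a particle is accepted with probability exactly $a$, and its revealed path is then a ride. An accepted particle becomes the carrier. If none is accepted, or if the step is inactive, we follow the current carrier for one move. In every case the carrier has been revealed only up to a stopping time, so its future is a random walk.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:act}]
We work on the event $A_\tau\cap\{Z_\tau=x\}$. We define three subevents $E_1,E_2,E_3$ and show that each has probability at most $b_\tau\phi(x)/6$. We then show that one of them holds if step $\tau$ is inactive.

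Two facts are used throughout. First, since $\kappa\le a^2$, for $i\le\tau$ we have
\begin{equation}\label{eq:bias}
\PP[A_i,\,Z_i=z]\le Cb_\tau\phi(x)\exp\big\{a^2\big(d(z,x)+\sqrt{\tau-i}\big)\big\}.
\end{equation}
Second, for a sequence $\mathbf z=(z_0,\dots,z_k)$ with $z_k=x$, put $Q(\mathbf z)=\prod_jQ(z_j,z_{j+1})$. By reversibility, $Q(\mathbf z)$ is at most $C$ times the probability that the $Q$-chain from $x$ follows $\mathbf z$ backwards. In particular $\sum_{\mathbf z}Q(\mathbf z)\le C$ for each $k$.

\medskip\noindent\emph{Many steps in a short time.}
Let $E_1$ be the event that, for some $k\in[k_0,\tau]$, fewer than $k/4$ of the steps $\tau-k,\dots,\tau-1$ end with a stay. Given the past, the token follows $\mathbf z$ with probability at most $(1+a)^kQ(\mathbf z)$. By \eqref{eq:bias} and Hoeffding's inequality,
\[
\PP[E_1]\le Cb_\tau\phi(x)\sum_{k\ge k_0}e^{(a+2a^2)k-k/40}.
\]
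We fix $k_0=k_0(\Delta,C_M)$ so that this is at most $b_\tau\phi(x)/6$ for all $a\le1/100$. Outside $E_1$,
\begin{equation}\label{eq:pace}
\tau-i\le k_0+4(t_\tau-t_i)\qquad\text{for all }i\le\tau.
\end{equation}

\noindent\emph{Many active steps since the last ride.}
Let $\sigma$ be the least index such that none of the steps $\sigma,\dots,\tau-1$ is a ride. Let $\cN$ be the number of active steps among these, and put
\[
m=1+\max_{\sigma\le j\le\tau}d(Z_j,x)+\sqrt{t_\tau-t_\sigma}.
\]
Let $E_2$ be the event that $E_1$ fails and $\cN\ge\sqrt a\,\max\{m,a^{-2}\}$. Each active step that is not a ride costs a factor $1-a$. So, given the past, the probability of following $\mathbf z$ with no ride and with at least $l$ active steps is at most $(1-a)^lQ(\mathbf z)$. We sum over $M=\lceil\max\{m,a^{-2}\}\rceil$, over the at most $CM^2$ values of $\tau-\sigma$ allowed by \eqref{eq:pace}, and over $\mathbf z$. By \eqref{eq:bias},
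\[
\PP[E_2]\le Cb_\tau\phi(x)\sum_{M\ge a^{-2}}M^2\exp\{Ca^2M-a^{3/2}(M-1)\}.
\]
The sum tends to $0$ with $a$.

\medskip\noindent\emph{Many active steps before the last ride.}
Call step $i$ \emph{old} if it is active, $i<\sigma$, and
\[
\max_{\sigma\le j\le\tau}p_{t_j-t_i}(Z_i,Z_j)\ge(\tau-i)^{-2}.
\]
For every active step $i<\sigma$, put
\[
\rho_i=1+d(Z_i,x)+\sqrt{t_\tau-t_i},\qquad\beta_i=\sqrt{\frac a{1+\lceil t_\sigma\rceil-t_i}},\qquad w_i=w_{Z_i}(\beta_i).
\]
Let $W(\rho)$ be the sum of $w_i$ over the old steps with $\rho_i\le\rho$, and let $\delta=a^{1/6}$. Let $E_3$ be the event that $E_1$ fails and $W(\rho)>\delta\rho$ for some $\rho\in\{1,2,4,\dots\}$. By \eqref{eq:pace}, $W(\rho)$ has at most $C\rho^2$ terms, and each is at most $2\sqrt a$. So only scales $\rho\ge ca^{-1/3}$ can occur.

Fix $\rho$, and let $i_0$ be the first step counted in $W(\rho)$. We sum over $i_0$, $\sigma$ and $l=\lceil t_\sigma\rceil-\lceil t_{i_0}\rceil$, each of which takes at most $C\rho^2$ values. We also sum over $\mathbf z=(Z_\sigma,\dots,Z_\tau)$ and $z=Z_{i_0}$. The vertex $z$ satisfies $d(z,x)\le\rho$, and $\sup_{t\le\rho^2}p_t(z,z_j)\ge c\rho^{-4}$ for one of the at most $C\rho^2$ entries $z_j$ of $\mathbf z$. Since $p_t\le e\,p_{\lceil t\rceil}$, we have $\sum_z\sup_{t\le\rho^2}p_t(z,z_j)\le C\rho^2$. So for each $\mathbf z$ there are at most $C\rho^8$ possible vertices $z$, however large the ball $B(x,\rho)$ is.

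Now condition on the history before step $i_0$, and put $t^*=\lceil t_{i_0}\rceil+l$. Write $\beta_i=\sqrt a\,(1+(t^*-t_i)_+)^{-1/2}$. This is known when step $i$ begins, and it agrees with the earlier definition on the event considered. An active step is a stay with probability $(1-a)/e$, and it contains a rest with probability $a$. So, given the past, the mean of $e^{-\beta_i(t_{i+1}-t_i)}$ at an active step is at most
\[
1-(1-a)e^{-1}(1-e^{-\beta_i})-a\psi_{Z_i}(\beta_i)\le e^{-w_i/8}.
\]
Therefore $\exp\sum_i\big(w_i/8-\beta_i(t_{i+1}-t_i)\big)$, with the sum over the active steps $i\in[i_0,j)$, is a supermartingale in $j$. If $t_\sigma\le t^*$, then
\[
\sum_{i_0\le i<\sigma}\beta_i(t_{i+1}-t_i)\le\sqrt a\int_{t_{i_0}}^{t^*}(1+t^*-t)^{-1/2}\,dt\le C\sqrt a\,\rho.
\]
Hence the conditional probability that $t_\sigma\le t^*$ and that the $w_i$ of the active steps in $[i_0,\sigma)$ add up to more than $\delta\rho$ is at most $\exp\{C\sqrt a\,\rho-\delta\rho/8\}$. Given the history before step $\sigma$, the token then follows $\mathbf z$ without a ride with probability at most $Q(\mathbf z)$. Together with \eqref{eq:bias}, this gives
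\[
\PP[E_3]\le Cb_\tau\phi(x)\sum_{\rho\ge ca^{-1/3}}\rho^{14}\exp\{C\sqrt a\,\rho-a^{1/6}\rho/8\}.
\]
This sum also tends to $0$ with $a$.

\medskip\noindent\emph{An inactive step forces one of the three events.}
Suppose that step $\tau$ is inactive and that $E_1$ and $E_3$ fail. We show that $E_2$ holds, by examining the loads $u_j$ for $\sigma\le j\le\tau$.

The terms of $u_j$ with $t_j-t_i>H$ contribute at most $Can/\sqrt H=Ca$. The active steps $i<\sigma$ that are not old contribute at most $2a$. Lemma~\ref{lem:rest} applies to all remaining terms. For an old step it applies with $\beta=\beta_i$, because $\beta_i\ge\sqrt{a/(2+t_j-t_i)}$.

Consider the old steps with $\rho_i>2m$. For these, $1+d(Z_i,Z_j)+\sqrt{t_j-t_i}\ge\rho_i/2$. If there is an old step at all, then step $\sigma-1$ is a ride. It lasts at least $c_0r^2$, where $r=g(Z_{\sigma-1})$. So these steps have $\rho_i\ge c(r+m)$, while $g(Z_j)\le C(r+m)$ by \eqref{eq:glip}. By \eqref{eq:far}, they contribute to $u_j$ at most
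\[
C\sum_{\rho=2^k\ge c(r+m)}W(\rho)\,(r+m)^{1/2}\rho^{-3/2}\le C\delta.
\]
We are left with the old steps with $\rho_i\le2m$, and with the $\cN$ active steps from $\sigma$ on.

Suppose first that $m\le a^{-2}$. By \eqref{eq:near}, the remaining old steps contribute at most $C\delta\log(4m)$ to $u_\tau$. For small $a$, the contributions so far total at most $\lambda/72$. By \eqref{eq:nash} and \eqref{eq:pace}, the $k$th most recent active step contributes at most $Ca/\sqrt k$. Since $u_\tau>\lambda/36$, we get $Ca\sqrt\cN\ge\lambda/72$. So $\cN\ge a^{-3/2}$ for small $a$, and $E_2$ holds.

Suppose now that $m>a^{-2}$. The steps $\sigma,\dots,\tau-1$ are moves, so Lemma~\ref{lem:cap} provides weights $\nu_\sigma,\dots,\nu_\tau$ of total mass $m$. The inactive indices carry mass at least $m-C\cN$. By Lemmas~\ref{lem:rest} and~\ref{lem:cap},
\[
\frac\lambda{36}(m-C\cN)\le\sum_j\nu_ju_j\le C(a+\delta)m+C\,W(2m)+Ca\cN\le C\delta m+Ca\cN.
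\]
For small $a$ this gives $\cN\ge cm\ge\sqrt a\,m$, and again $E_2$ holds.
\end{proof}

\section{The flooding time}\label{sec:flood}

In this section the constants may also depend on the parameters allowed in the theorem being proved. For the lower bounds we use the first moment argument of Kesten and Sidoravicius~\cite{KS05}.

A \emph{chain} is an open path that never returns to a particle it has left. It may change particle only at its starting time or when one of the two particles has just jumped, and at most once at any time. By tracing back who informed whom, we see that every informed particle lies at the end of a chain that starts with the initially informed particle. Let $J_t$ be the number of jumps of $X$ up to time $t$.

\begin{lemma}\label{lem:chain}
Add a particle at $x$ to a cloud of density $\lambda$, and let $\mathcal A$ be a measurable set of paths on $[0,t]$. The expected number of chains that start with this particle and whose path lies in $\mathcal A$ is at most
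$\bE_x\big[(1+\lambda\bar\mu)^{J_t+1}e^{\lambda\bar\mu t};\,X\in\mathcal A\big]$.
\end{lemma}

\begin{proof}
Apply Mecke's formula to the particles of the chain. Each continues as a random walk from the moment it is joined, so the path of the chain becomes a random walk. A change at $z$ at time $0$, or at a jump of the path, has weight $\lambda\mu_z$. A change to a particle that arrives at $z$ during $du$ has weight $\lambda\mu_z\,du$. Summing over the times of the changes gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemma~\ref{lem:chain}, the probability that at time $t$ an informed particle is at distance at least $D/4$ from $o$ is at most
\[
e^{-D/4}\,\bE_o\big[e^{J_t}(1+\lambda\bar\mu)^{J_t+1}e^{\lambda\bar\mu t}\big]\le Ce^{Ct-D/4}.
\]
At least $\lfloor D/4\rfloor$ vertices lie that far from $o$. They are all empty at time $t$ with probability at most $Ce^{-cD}$. Taking $t=cD$ gives the lower bound.

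For the upper bound we first check \eqref{eq:crit} at density $\lambda/4$. We may assume that $N$ and $t$ are large. In case (i), let $\gamma(\lambda)$ be given by Theorem~\ref{thm:edge} for the density $\lambda/4$, and take $s=2n^4$ for a large constant $n$. In case (ii), the number of particles that are at $x$ at time $0$ and at $y$ at time $1$ is Poisson with mean at least $c_1\lambda$, where $c_1=c_1(\Delta,C_M)$. So $h_{\lambda/4}(s)\le e^{-c_1\lambda}$, and $s=\lceil\lambda\rceil$ works if $\lambda_*$ is large.

Theorem~\ref{thm:route} now gives an integer $n\in[t/(4L),t/(2L)]$ with $q(\lambda/2,n,t')\le e^{-c\sqrt n}$, where $t'=1.1Ln\le t$ is an integer. Since $t\ge CD$, we may assume that $n\ge10D$. By Mecke's formula it suffices to show that, for each $y$, an additional particle $\zeta$ with $\zeta(t')=y$ is uninformed at time $t'$ with probability at most $Ce^{-c\sqrt n}$.

Split the cloud into two independent halves, and consider two routes of length $n$ in the first half. The forward route follows a geodesic from $o$ to $y$ and then stays at $y$. It is run from time $0$. The backward route stays at $y$. It is run in reversed time from $t'$, with $\zeta$ as the extra particle. With probability at least $1-2e^{-c\sqrt n}$, both can be run within time $t'$. Every forward checkpoint is then occupied by an informed particle, and from every backward checkpoint an open path leads to $(y,t')$.

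There are at most $1.1n+1$ intervals $I_j=[jL,(j+1)L)$ that meet $[0,t']$. At least $n-D$ of them contain the time of a forward checkpoint at $y$, and at least $n$ contain the time of a backward checkpoint. So for at least $n/2$ indices $j$, the interval $I_j$ is of the first kind and $I_{j+1}$ is of the second. For a trajectory, let $Y$ be the number of these $j$ for which it stays at $y$ throughout $I_j\cup I_{j+1}$. If some particle of the second half has $Y\ge1$, then $\zeta$ is informed by time $t'$.

We have $\bE_\mu Y\ge cn$. By \eqref{eq:nash}, $\bE_\mu Y^2\le Cn\sum_{j\le2n}p_{jL}(y,y)\le Cn^{3/2}$. The Cauchy--Schwarz inequality gives $\bP_\mu[Y\ge1]\ge c\sqrt n$. So the second half contains no such particle with probability at most $e^{-c\sqrt n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Let $\ell=\lceil1/\gamma\rceil$. Let $\mathcal T_k$ be the rooted binary tree of depth $k$ with every edge replaced by a path of length $\ell$. In both graphs below, balls of radius $r$ have at most $C(r+1)^22^{r/\ell}$ vertices, so \eqref{eq:growth} holds.

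(a) Attach a path of length $k$ to each leaf of $\mathcal T_k$. Then $D$ and $\log N$ are both $\Theta(k)$. Let $r=\lceil\epsilon k\rceil$ for a small $\epsilon=\epsilon(\lambda)$, and call the last $r$ vertices of each attached path a \emph{tip}. We consider the time interval $[0,r^2]$.

The trajectories that stay in a given tip have $\bP_\mu$-measure at least $c$. Those that visit it have measure at most $Cr$. Indeed, a walk that hits the first vertex of the tip spends an expected time at least $cr$ there during the next $r^2$ time units, while the time spent there during $[0,2r^2]$ has $\bP_\mu$-integral $4r^2$.

The number of pairs of tips that a trajectory visits has $\bP_\mu$-integral at most $\bE_\mu(J_{r^2}+1)^2\le Ck^52^k$. By averaging, we can select $\lfloor2^{k/4}\rfloor$ tips so that the trajectories visiting two of them have measure at most $Ck^52^{-k/2}$. With probability tending to $1$ the cloud contains no such trajectory, and we discard these trajectories from the intensity.

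The selected tips then behave independently. With probability at least $c\lambda e^{-C\lambda r}\ge2^{-k/8}$, a selected tip is visited by exactly one particle of the cloud, and this particle never leaves it. So with probability tending to $1$ there are at least $2^{k/9}$ such tips, while the initially informed particle makes at most $k^3$ jumps. Some particle then meets no other particle, and $\Tf>r^2$.

(b) Let $n=k^2$. Take a path $o=v_0,v_1,\dots,v_n$, and make each $v_i$ the root of a copy of $\mathcal T_k$. Then $D=\Theta(n)$ and $\log N=\Theta(k)$. If the trees are continued to infinite depth, the resulting graph has isoperimetric constant at least $c/\ell$. By Cheeger's inequality its transition probabilities decay exponentially in time, at a rate depending only on $\ell$. A walk started on the path can be coupled with the walk on that graph until its $k$th jump. Also, $\bP_x[J_t\ge l]\le e^{-l}$ for $t\le l/10$. Hence there is $\alpha=\alpha(\ell)>0$ such that
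\[
\bP_{v_{i+1}}[X_t=v_{i+j}]\le Ce^{-2\alpha(t+j)}\qquad\text{for all $t\le k/10$ and $j\ge2$.}
\]

Consider the chains that begin with a jump from some $v_i$ to $v_{i+1}$ before time $n^2$, and end at most $k/10$ time units later with a jump from $v_{i+j}$ to $v_{i+j+1}$. Initial jumps across a given edge occur at mean rate at most $1+\lambda$. The final jump has rate at most $1$ while the chain is at $v_{i+j}$. For $\lambda\le1$, Lemma~\ref{lem:chain} and the Cauchy--Schwarz inequality bound the expected number of these chains by
\[
Cn^3\int_0^{k/10}e^{C\lambda t-\alpha(t+j)}\,dt,
\]
with $C$ independent of $\lambda$. This tends to $0$ if $\lambda$ is small and $j=\lceil4\alpha^{-1}\log n\rceil$.

If there is no such chain, then any chain from $o$ needs time at least $(k/10)(\lfloor n/(2j)\rfloor-1)\ge cn^{3/2}/\log n$ to reach the far half of the path. At any given time that half is occupied with probability tending to $1$. This proves (b).
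\end{proof}

\section{Conclusion}

Under a bound on the exponential growth rate that depends only on the density, the degrees and the ellipticity, we have shown that the flooding time has the order of the diameter, up to an additive $\log^2N$. At high density no bound on the growth is needed. Theorem~\ref{thm:route} reduces the upper bound on any other family of bounded-degree graphs to an estimate for a single edge.

Two questions are not settled here. We have not optimized $\gamma(\lambda)$, and we do not know the order of the best threshold as $\lambda\to0$. Also, when $D=o(\log^2N)$ our upper bound is optimal in the worst case, but it does not identify the order of the flooding time for each graph.

\appendix
\section{Random walk estimates}

The first two lemmas are versions of standard results. The first is Nash's argument, and the second is a two-point Gaussian bound of the type proved by Grigor'yan~\cite{Grig} and, on graphs, by Folz~\cite{Folz}. Norms are those of $L^2(\mu)$.

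\begin{lemma}\label{lem:nash}
The bound \eqref{eq:nash} holds for all $x,y\in V$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $f=p_t(x,\cdot)$ and $M=\max f\ge\|f\|^2$. Suppose that $\|f\|^2\ge4/\mu(V)$. The set $\{f>M/2\}$ has measure at most $2/M<\mu(V)$, so $f$ drops by $M/2$ along a path of length at most $C/M$. Its Dirichlet energy is therefore at least $cM^3$, and $\frac d{dt}\|f\|^2\le-c\|f\|^6$. It follows that $p_{2t}(x,x)=\|f\|^2\le C(1+t)^{-1/2}+C/N$. The Cauchy--Schwarz inequality extends this to $p_{2t}(x,y)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $t\ge0$ and $A_1,A_2\ge(1+t)^{-2}$. Suppose that $p_s(x_i,x_i)\le A_i((1+t)/s)^2$ for $0<s\le t$ and $i=1,2$. Then, with $r=d(x_1,x_2)$,
\[
p_t(x_1,x_2)\le C\sqrt{A_1A_2}\,\exp\Big\{-\frac{r^2}{20(1+t+r)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $I_i(s,\xi)=\|e^{\xi d(x_i,\cdot)}p_s(x_i,\cdot)\|$. By the Cauchy--Schwarz inequality,
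\[
p_t(x_1,x_2)\le e^{-\xi r}I_1(t/2,\xi)I_2(t/2,\xi)\qquad\text{and}\qquad I_i(s,\xi)^2\le I_i(s,0)I_i(s,2\xi).
\]
The generator conjugated by $e^{\xi d(x_i,\cdot)}$ has quadratic form at most $(\cosh\xi-1)\|\cdot\|^2$. So $\partial_s\log I_i(s,\xi)\le\xi^2$ for $0\le\xi\le2$. For $t\le2$, the choice $\xi=1$ already gives the lemma.

Let $t>2$ and $\xi\in(0,1]$. Choose $J$ with $1<2^J\xi\le2$, and put $l_k=\log I_i(4^{-k}t/2,\,2^k\xi)$. The inequalities above give
\[
l_k\le\tfrac14\log(4\cdot16^kA_i)+\tfrac12l_{k+1}+\tfrac34\xi^2t\quad(k<J),\qquad l_J\le C+\tfrac12\xi^2t.
\]
Hence $l_0\le\frac12(1-2^{-J})\log A_i+C+2\xi^2t$. Also $-2^{-J-1}\log A_i\le\xi\log(1+t)\le\frac12(1+\xi^2t)$. We conclude that $p_t(x_1,x_2)\le C\sqrt{A_1A_2}\,e^{5\xi^2t-\xi r}$. Take $\xi=\min\{1,r/(10t)\}$, or let $\xi\to0$ if $r=0$.
\end{proof}

The last lemma is a lower bound on the space-time capacity of a path.

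\begin{lemma}\label{lem:cap}
Let $(z_j,t_j)_{0\le j\le k}$ satisfy $d(z_j,z_{j+1})\le1$ and $0<t_{j+1}-t_j\le1$. Put $m=1+\max_jd(z_j,z_k)+\sqrt{t_k-t_0}$. There are weights $\nu_j\ge0$ with $\sum_j\nu_j=m$ such that
\begin{equation}\label{eq:cap}
\sum_{j:\,t_j\ge s}\nu_j\,\Gamma(t_j-s,d(z,z_j))\le C\qquad\text{for all $z\in V$ and $s\in\mathbb R$.}
\end{equation}
In particular $\nu_j\le C$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to find, for each of the three terms of $m$, weights that satisfy \eqref{eq:cap} and whose mass is at least half of that term. We can then add them and rescale. For the first term, take a point mass. For the third, take $\nu_j=(t_j-t_{j-1})/\sqrt{t_k-t_0}$ for $j\ge1$. The sum in \eqref{eq:cap} is then at most $(t_k-t_0)^{-1/2}\int_{t_0}^{t_k}|v-s|^{-1/2}\,dv\le C$.

For the second term, let $r_j=d(z_j,z_k)$, and interpolate linearly to a function $r(t)$ on $[t_0,t_k]$. Run a one-dimensional Brownian motion $B_t$ of variance $40$ per unit time backwards from time $t_k$, started from Lebesgue measure. Let $\nu_j$ be the measure of the event that it first meets the graph of $r$ at a time in $[t_j,t_{j+1})$. A motion started in $(0,\max r)$ begins above the graph. With probability at least $1/2$ it is below the graph when $r$ is maximal. So $\sum_j\nu_j\ge\frac12\max r$.

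Let $\varphi_v$ be the centered Gaussian density of variance $40v$. For real $l$ and $s\le t_k$, the process $\varphi_{1+t-s}(B_t-l)$ is a bounded martingale as $t$ decreases from $t_k$ to $s$, and its initial value has integral $1$. Optional stopping at the meeting time gives
\begin{equation}\label{eq:bm}
\sum_{j:\,t_j\ge s}\frac{\nu_j}{\sqrt{1+t_j-s}}\exp\Big\{-\frac{(r_j-l)^2}{40(1+t_j-s)}\Big\}\le C.
\end{equation}
In particular, the points $(r_j,t_j)$ in any unit square have total weight at most $C$.

Now take $l=d(z,z_k)$, so that $|r_j-l|\le d(z,z_j)$. The terms of \eqref{eq:cap} with $d(z,z_j)\le1+t_j-s$ are bounded by those of \eqref{eq:bm}. Each other term is at most $\nu_j\exp\{-(|r_j-l|+t_j-s)/80\}$. Summing these over unit squares completes the proof.
\end{proof}

\end{document}
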